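\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}

\title{Tennis balls from the skeleton of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Wyczesany constructed a continuous odd map from $S^n$ to itself that
takes most linear subspheres of dimension $\lfloor\alpha n\rfloor$ to sets whose
$\e$-expansions contain no great circle, where $\alpha,\e>0$ are absolute
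constants. We give a one-page proof of their theorem, with $\alpha=1/8$ and
$\e=1/30$, by truncating coordinates. One short variant of the argument makes the
map bi-Lipschitz, and another allows any $\alpha<1$.
\end{abstract}

\section{Introduction}

Suppose that a centrally symmetric subset of a sphere has high dimension in a
topological sense. Must some great circle stay close to it all the way round? To
make this precise, write $A_\e$ for the \emph{$\e$-expansion} of a set $A$, which
consists of the points of the sphere within distance $\e$ of $A$, and adopt the
following terminology from \cite{GW}.

\begin{definition}
If $f:S^m\to S^n$ is continuous and odd, then $f(S^m)$ is called a
\emph{topological subsphere} of dimension $m$. A \emph{linear subsphere} of
dimension $m$ is the intersection of $S^n$ with a subspace of dimension $m+1$;
when $m=1$ it is a \emph{great circle}. Random linear subspheres are always chosen
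from the rotation-invariant distribution.
\end{definition}

Gowers and Wyczesany were led to the question by a problem of Milman on
complemented Euclidean subspaces, and they showed that the answer is no. They call
their examples \emph{tennis balls}.

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{GW}}]\label{GWthm}
There are constants $\alpha,\e>0$ for which the following statements hold.
\begin{enumerate}
\item Every sphere $S^n$ has a topological subsphere of dimension
$\lfloor\alpha n\rfloor$ whose $\e$-expansion contains no great circle.
\item There are continuous odd maps $\psi:S^n\to S^n$ such that, for a random
linear subsphere $X$ of dimension $\lfloor\alpha n\rfloor$, the probability that
$\psi(X)_\e$ contains a great circle tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Their map applies a staircase function to each coordinate and then normalizes. The
aim is to land in a set $\Gamma$ of vectors for which most ratios of coordinates,
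counted with suitable weights, are close in modulus to powers of $4$. A study of
the distribution of these ratios along a great circle shows that the circle leaves
$\Gamma_\e$, and a series of counting and covering estimates shows that
$\psi(X)\subset\Gamma$ with high probability. The constants given in \cite{GW} are
$\alpha\approx4\cdot10^{-5}$ and an $\e$ of at most $10^{-8}$.

We keep this plan but change both the map and the set. Our map truncates the
coordinates at a very low level. For reasons of general position alone, this sends
a random $m$-dimensional linear subsphere into the $m$-dimensional faces of a cube.
When $m/n$ is small, the $L_1$ and $L_2$ norms almost agree on those faces, whereas
their ratio averages at most $2\sqrt2/\pi=0.9003\ldots$ over any great circle.
This proves the following result.

\begin{theorem}\label{main}
Let $\alpha,\e\in(0,1)$ satisfy
\begin{equation}\label{constants}
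\frac{2\sqrt2}{\pi}+\e<\sqrt{1-\alpha},
\end{equation}
as $\alpha=1/8$ and $\e=1/30$ do. Then for all integers $n\geq1$ and
$0\leq m\leq\alpha n$ there is a continuous odd map $\psi:S^{n-1}\to S^{n-1}$ such
that, if $X$ is a random linear subsphere of dimension $m$, then $\psi(X)_\e$
contains a great circle with probability at most $2^{-n}$.
\end{theorem}

\noindent Taking $m=\lfloor\alpha n\rfloor$ and ambient dimension $n+1$ gives both
parts of Theorem \ref{GWthm}, since $\psi(X)$ is a topological subsphere of
dimension $m$.

The proof of Theorem \ref{main} occupies
Sections \ref{sec:construction}--\ref{sec:random}. Section \ref{sec:refinements},
which is not needed for it, contains two supplements. The first recovers a feature
of the map in \cite{GW} that is not part of the statement of Theorem \ref{GWthm},
namely that it is bi-Lipschitz.

\begin{theorem}\label{lipschitz}
There is a constant $C=C(\alpha,\e)$ such that, if the bound $2^{-n}$ in
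Theorem \ref{main} is replaced by $C2^{-n}$, then $\psi$ can be taken to be a
bijection with $\psi$ and $\psi^{-1}$ both $C$-Lipschitz.
\end{theorem}

The second shows that Theorem \ref{GWthm} is true for every $\alpha<1$, with $\e$
depending on $\alpha$.

\begin{theorem}\label{anyalpha}
Let $0\leq m\leq n-2$ and $\gamma=(n-m-1)/n$. Then the conclusion of
Theorem \ref{main} holds with $\e=\gamma^{5/2}/23$.
\end{theorem}

Several of the ingredients have appeared before. The plan described above,
including the idea of averaging over the great circle, comes from \cite{GW}.
Chalendar, Fricain and Timotin \cite[\S3]{CFT} (see also \cite{CFPTT}) found an
$m$-dimensional sphere with the antipodal symmetry inside the $m$-skeleton of the
cube, by a different method and for an application to James spaces. Combined with
the standard averaging in Lemma \ref{circle}, their sphere would also give the
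first part of Theorem \ref{GWthm}. Sign vectors and the $\ell_1$ norm are used for
a related purpose in a later paper of Gowers and Wyczesany \cite{GW2}. Finally,
Lemma \ref{net} is a standard estimate of a kind that goes back to Kashin
\cite{Kashin}; close relatives of it, and of the general position statement in
\S\ref{sec:anyalpha}, can be found in \cite[\S4]{GW2}. No result from these papers
is assumed below.

\section{The construction}\label{sec:construction}

We write $\E_i$ for the average over $i\in\{1,\dots,n\}$, and for $x\in\R^n$ we set
\[\|x\|=(\E_ix_i^2)^{1/2}\qquad\text{and}\qquad\|x\|_1=\E_i|x_i|,\]
so that $\|x\|_1\leq\|x\|$. The sphere $S^{n-1}$ and all distances are taken with
respect to $\|\cdot\|$. (Using geodesic distance would only make expansions
smaller.)

\subsection{The truncation map}

Let $\delta>0$ be a parameter to be chosen in Section \ref{sec:random}, and call a
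coordinate $x_i$ \emph{small} if $|x_i|<\delta$. Define $\tau:\R\to[-1,1]$ by
\[\tau(t)=\begin{cases}t/\delta&\text{if }|t|<\delta,\\
\operatorname{sign}(t)&\text{if }|t|\geq\delta,\end{cases}\]
and let it act on vectors one coordinate at a time. Since $\tau$ is continuous and
odd and vanishes only at $0$, the formula
\[\psi(x)=\frac{\tau(x)}{\|\tau(x)\|}\]
defines a continuous odd map from $S^{n-1}$ to itself.

\subsection{The target set $\Gamma$}

Using \eqref{constants}, fix $\rho$ with $2\sqrt2/\pi+\e<\rho<\sqrt{1-\alpha}$, and
let
\[\Gamma=\{y\in S^{n-1}:\|y\|_1\geq\rho\}.\]

\begin{proposition}\label{image}
If $x\in S^{n-1}$ has at most $\alpha n$ small coordinates, then
$\psi(x)\in\Gamma$.
\end{proposition}

\begin{proof}
Let $w=\tau(x)$. Then $|w_i|\leq1$ for every $i$, so $\|w\|_1\geq\|w\|^2$. Also,
$|w_i|=1$ for at least $(1-\alpha)n$ values of $i$. Therefore
\[\|\psi(x)\|_1=\frac{\|w\|_1}{\|w\|}\geq\|w\|\geq\sqrt{1-\alpha}>\rho.\qedhere\]
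\end{proof}

\section{Showing that every great circle leaves $\Gamma_\e$}

\begin{lemma}\label{circle}
Every great circle has a point $z$ with $\|z\|_1\leq2\sqrt2/\pi$, and no such point
belongs to $\Gamma_\e$.
\end{lemma}

\begin{proof}
Parametrize the circle as $z(\theta)=u\cos\theta+v\sin\theta$ with $u,v$
orthonormal. The $i$th coordinate of $z(\theta)$ is a sinusoid of amplitude
$a_i=(u_i^2+v_i^2)^{1/2}$, so its modulus has mean $2a_i/\pi$ over
$\theta\in[0,2\pi]$. Hence
\[\E_\theta\|z(\theta)\|_1=\frac2\pi\,\E_ia_i\leq\frac2\pi(\E_ia_i^2)^{1/2}
=\frac{2\sqrt2}\pi,\]
which proves the first assertion. For the second, note that every $y\in\Gamma$
satisfies
\[\|y-z\|\geq\|y-z\|_1\geq\|y\|_1-\|z\|_1\geq\rho-2\sqrt2/\pi>\e.\qedhere\]
\end{proof}

\section{Almost every subsphere is mapped into $\Gamma$}\label{sec:random}

\begin{lemma}\label{generic}
Let $0\leq m<n$ and let $X$ be a random $m$-dimensional linear subsphere of
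$S^{n-1}$. There exists $\delta=\delta(n,m)>0$ such that, with probability at least
$1-2^{-n}$, every $x\in X$ has at most $m$ small coordinates.
\end{lemma}

\begin{proof}
We may take $X$ to be the unit sphere of the range of an $n\times(m+1)$ matrix $G$
with independent standard Gaussian entries. Almost surely, every $m+1$ rows of $G$
are linearly independent, and then no $x\in X$ has $m+1$ zero coordinates. In other
words, the $(m+1)$th smallest of the numbers $|x_1|,\dots,|x_n|$ is positive on
$X$. It is a continuous function of $x$, so its minimum $d(X)$ over the compact set
$X$ is almost surely positive. It follows that $\Prob[d(X)<\delta]\to0$ as
$\delta\to0$, and we choose $\delta$ so that this probability is at most $2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\psi$ using the $\delta$ of Lemma \ref{generic}, which does not depend on
$X$. Since $m\leq\alpha n$, Proposition \ref{image} shows that
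$\psi(X)\subset\Gamma$ with probability at least $1-2^{-n}$. When this happens,
$\psi(X)_\e$ lies in $\Gamma_\e$, which by Lemma \ref{circle} contains no great
circle.
\end{proof}

\begin{remark}
If only one tennis ball is wanted, then randomness is unnecessary. Let $X$ be the
set of unit vectors $(p(1),\dots,p(n))$, where $p$ is a polynomial of degree at
most $m$. Such a vector has at most $m$ zero coordinates, so $d(X)>0$ and we can
take $\delta=d(X)$.
\end{remark}

\section{Two refinements}\label{sec:refinements}

\subsection{Making the map bi-Lipschitz}

For Theorem \ref{lipschitz} we need $\delta$ to be independent of $n$. This can be
arranged if we tolerate slightly more small coordinates.

\begin{lemma}\label{net}
Let $\alpha<\beta<1$, let $\delta=34^{-1/(\beta-\alpha)}$, and let $X$ be a random
linear subsphere of $S^{n-1}$ of dimension $m\leq\alpha n$. Then with probability
at least $1-\delta^{-1}2^{-n}$, every $x\in X$ has at most $\beta n$ small
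coordinates.
\end{lemma}

\begin{proof}
By the usual volume comparison, $S^m$ has a $\delta$-net of at most
$(3/\delta)^{m+1}$ points. Applying a random orthogonal map, we obtain $X$ together
with a $\delta$-net of it, each point of which is uniformly distributed on
$S^{n-1}$. Let $k=\lceil\beta n\rceil$, and write $P_J$ for the projection to a set
$J$ of coordinates. If some $x\in X$ has $k$ small coordinates, then
$\|P_Jx\|\leq\delta$ for some $J$ of size $k$, and so $\|P_Jy\|\leq2\delta$ for
some $y$ in the net.

Fix $J$, let $B$ be the unit ball, and let $W=\{z\in B:\|P_Jz\|\leq2\delta\}$.
Since $W$ is convex and contains $0$, a random unit vector lies in $W$ with
probability at most $\vol W/\vol B$. Dividing the coordinates in $J$ by $2\delta$
maps $W$ into $\sqrt2B$, so this ratio is at most $(2\delta)^k2^{n/2}$. Summing
over $J$ and the net, and using $k,m+1\leq n$ and $12\sqrt2<17$, we bound the
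probability of failure by
\[2^n(3/\delta)^{m+1}(2\delta)^k2^{n/2}\leq17^n\delta^{(\beta-\alpha)n-1}
=\delta^{-1}2^{-n}.\qedhere\]
\end{proof}

We shall also tilt the flat parts of $\tau$. The next lemma says that normalizing
afterwards does no harm.

\begin{lemma}\label{normalize}
Let $\varphi:\R\to\R$ be an odd function whose difference quotients all lie in
$[1,L]$, acting on vectors coordinatewise. Then
$\psi(x)=\varphi(x)/\|\varphi(x)\|$ defines a bijection of $S^{n-1}$, and
\[L^{-2}\|x-y\|\leq\|\psi(x)-\psi(y)\|\leq L\|x-y\|.\]
\end{lemma}

\begin{proof}
On the sphere we have $1\leq\|\varphi(x)\|\leq L$. The upper bound follows, because
normalization is $1$-Lipschitz on vectors of norm at least $1$. For the lower
bound, use the hypotheses to write
\[\varphi(x_i)-\varphi(y_i)=a_i(x_i-y_i),\qquad
\varphi(x_i)+\varphi(y_i)=b_i(x_i+y_i)\]
with $a_i,b_i\in[1,L]$. Define $p$ and $q$ by $p+q=1/\|\varphi(x)\|$ and
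$p-q=1/\|\varphi(y)\|$. Then $p\geq1/L$ and
\[\psi(x)_i-\psi(y)_i=pa_i(x_i-y_i)+qb_i(x_i+y_i).\]
Multiply by $(x_i-y_i)/b_i$ and average over $i$. The last term contributes
$q(\|x\|^2-\|y\|^2)=0$, so the Cauchy--Schwarz inequality gives
$\|\psi(x)-\psi(y)\|\,\|x-y\|\geq L^{-2}\|x-y\|^2$. Finally, given $z\in S^{n-1}$,
the intermediate value theorem provides $t>0$ such that $x=\varphi^{-1}(tz)$ is a
unit vector, and then $\psi(x)=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lipschitz}]
Choose $\beta\in(\alpha,1)$ and $K>0$ with $\sqrt{1-\beta}-1/K\geq\rho$, and take
$\delta$ from Lemma \ref{net}. Let $\psi$ be the map given by Lemma \ref{normalize}
for $\varphi(t)=t+K\tau(t)$, with $L=1+K/\delta$. Suppose that $x\in S^{n-1}$ has
at most $\beta n$ small coordinates, and let $r=\|\tau(x)\|\geq\sqrt{1-\beta}$.
Then $\|\varphi(x)\|_1\geq K\|\tau(x)\|_1\geq Kr^2$ and $\|\varphi(x)\|\leq Kr+1$,
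so
\[\|\psi(x)\|_1\geq\frac{Kr^2}{Kr+1}\geq r-\frac1K\geq\rho.\]
Thus $\psi(X)\subset\Gamma$ with probability at least $1-\delta^{-1}2^{-n}$, and
Lemma \ref{circle} gives the result with $C=\max\{L^2,\delta^{-1}\}$.
\end{proof}

\subsection{Reaching every dimension}\label{sec:anyalpha}

The faces of the cube cannot serve when $m$ is large. Indeed, for even $n$, the
vectors that are constant on each half of the coordinates form a plane that meets
the boundary of the cube inside its $n/2$-skeleton. The remedy is to hold the
truncated coordinates at a fixed height and to correct the norm using only the
largest ones.

\begin{proof}[Proof of Theorem \ref{anyalpha}]
Let $\Gamma'$ be the set of unit vectors with at least $\gamma n=n-m-1$ coordinates
equal to $\pm1/2$. For $x\in S^{n-1}$ put
\[M(x)=\max_i|x_i|\qquad\text{and}\qquad
v(x)_i=x_i\max\{0,\,|x_i|-M(x)+\delta\}.\]
The map $v$ is continuous, odd and nowhere zero, and $\|\tau(x)/2\|<1$. So there is
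a unique $\lambda(x)>0$ for which
\[\psi(x)=\tfrac12\tau(x)+\lambda(x)v(x)\]
is a unit vector. By the quadratic formula $\lambda$ is continuous and even, so
$\psi$ is continuous and odd. Note that $\psi(x)_i=\pm1/2$ whenever
$\delta\leq|x_i|\leq M(x)-\delta$.

Let $G$ be as in Lemma \ref{generic}. Almost surely, no $x\in X$ has
$|x_i|\in\{0,M(x)\}$ for all $i$ in a set $J$ of size $m+2$. Indeed, these
coordinates cannot all vanish, so some non-zero $\sigma\in\{0,\pm1\}^J$ would lie
in the range of the $(m+2)\times(m+1)$ matrix formed by the rows of $G$ in $J$, and
this has probability zero for each of the finitely many pairs $(J,\sigma)$. Now
apply the compactness argument of Lemma \ref{generic} to the $(m+2)$th smallest of
the numbers $\min\{|x_i|,M(x)-|x_i|\}$. It yields $\delta>0$ such that
$\psi(X)\subset\Gamma'$ with probability at least $1-2^{-n}$.

It remains to show that every great circle leaves $\Gamma'_\e$. Let
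$\eta=\gamma^2/16$. If $z$ is a random point of the circle, then $|z_i|$ is
distributed as $a_i\cos\theta$, with $a_i\geq0$ fixed and $\theta$ uniform in
$[0,\pi/2]$. The values of $\theta$ for which this is within $\eta$ of $1/2$, if
there are any, form an interval $[\theta_0,\theta_0+h]$, and
\[\tfrac12-\eta\leq a_i\cos(\theta_0+h)\leq a_i\cos\theta_0\cos h
\leq(\tfrac12+\eta)\cos h.\]
Hence $1-4\eta\leq\cos h=1-2\sin^2(h/2)\leq1-(2h/\pi)^2$, where the last step uses
the concavity of $\sin$ on $[0,\pi/4]$. The interval therefore has probability
$2h/\pi\leq2\sqrt\eta=\gamma/2$. By averaging, some $z$ on the circle has at most
$\gamma n/2$ coordinates within $\eta$ of $\pm1/2$. This $z$ differs from each
$y\in\Gamma'$ by more than $\eta$ in at least $\gamma n/2$ coordinates, so its
distance from $\Gamma'$ is at least $\eta\sqrt{\gamma/2}>\gamma^{5/2}/23$.
\end{proof}

\section{Conclusion}

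Two things account for the saving over \cite{GW}. First, $\Gamma$ is defined by a
single $1$-Lipschitz function that is an average over coordinates, so passing to
$\Gamma_\e$ and averaging over a circle take one line each. Secondly, the only
coordinates that $\tau$ fails to flatten are those near $0$, and linear algebra
limits the number of zero coordinates. The staircase of \cite{GW} is steep near
every power of $4$, and the possible patterns of such coordinates have to be
counted.

We have not tried to optimize the constants. In particular, we do not know the best
exponent of $\gamma$ in Theorem \ref{anyalpha}.

\end{document}
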